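\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Least squares polynomial approximation from linearly many independent samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Least squares approximation in a space of dimension $m$ is known to be near-optimal when it is based on order $m\log m$ independent, suitably distributed samples. We show that the logarithm is unnecessary for polynomials in a fixed number of variables. On the torus, sphere, cube, ball and simplex, $n\ge C_0m$ independent samples from the Christoffel distribution give an expected squared error of at most $1+Cm/n$ times the best possible, for every square integrable target. The estimator needs no truncation, conditioning or subsampling, although its Gram matrix need not stay well conditioned. The logarithm is also removed for unweighted least squares. The proof compares the test error with the training error of a larger sample, obtained by inserting points into the gaps of the design.
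\end{abstract}

\noindent\textbf{Key words.} Least squares, random design, polynomial approximation, Christoffel function, oversampling.

\noindent\textbf{AMS subject classifications.} 41A10, 41A17, 62G08, 65D15.

\section{Introduction}

Least squares approximation recovers an unknown function from its values at $n$ random points by fitting an element of a prescribed space of dimension $m$. The central question is how $n$ must be coupled to $m$ for the fit to be as accurate as the space allows. The standard answer is due to Cohen, Davenport and Leviatan \cite{CDL} and Cohen and Migliorati \cite{CM}: with the best sampling distribution, order $m\log m$ independent points suffice.

The logarithm is needed to keep the Gram matrix well conditioned, and for piecewise constant functions it is needed even to place a point in every piece. Methods that attain near-best errors with $O(m)$ samples have therefore used dependent points. For polynomials, which are the main application of the theory, this leaves a natural problem. Does least squares with independent samples itself need the logarithm, or only its analysis? To our knowledge this has remained open even in one variable. We prove that in every fixed dimension a constant oversampling factor is enough.

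To state the result, let $\nu$ be a probability measure on a set $D$, let $\norm{\cdot}$ be the norm of real $L^2(\nu)$, and let $V\subset L^2(\nu)$ be a space of functions of dimension $m$. Given a weight $w>0$ such that $\mu=w^{-1}\nu$ is a probability measure, we observe
\[
y_i=f(x_i)+\epsilon_i,\qquad i=1,\dots,n.
\]
The pairs $(x_i,\epsilon_i)$ are i.i.d., with $x_i\sim\mu$, $\E[\epsilon_i\mid x_i]=0$ and $\E[\epsilon_i^2\mid x_i]\le\sigma^2$. The estimator is
\begin{equation}\label{eq:ls}
\hat f=\argmin_{p\in V}\sum_{i=1}^n w(x_i)\,(y_i-p(x_i))^2 .
\end{equation}
We write
\[
e(f)=\min_{p\in V}\norm{f-p},\qquad K(x)=\sup_{p\in V\setminus\{0\}}\frac{p(x)^2}{\norm{p}^2},\qquad \Lambda=\sup_{x\in D}w(x)K(x).
\]
The two usual choices are $w\equiv1$ and the \emph{Christoffel weight} $w=m/K$, for which $\Lambda=m$.

We treat the classical domains together by lifting them to a product of unit spheres $\M=S^{d_1}\times S^{d_2}\times\cdots$ of total dimension $d$. We equip $\M$ with its geodesic distance, open balls $B(x,r)$ and normalized volume $\vol$. Let $\Pi_N$ be the space of restrictions to $\M$ of real polynomials of total degree at most $N$.

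The torus and the sphere are of this form. The cube $[-1,1]^d$ is the image of $(S^1)^d$ when the first coordinate of each factor is kept. The ball is the image of $S^d$ when the last coordinate is deleted, and the simplex is the image of $S^d$ when all coordinates are squared. In each case the fibres are the orbits of a finite group $G$ of sign changes. Hence $\nu$ is the image of a unique $G$-invariant measure on $\M$, which we also call $\nu$.

\begin{definition}\label{def:adm}
Let $D$ be one of these five domains and let $L\ge1$. The pair $(\nu,V)$ is \emph{$L$-admissible} if the following hold.
\begin{itemize}
\item[(i)] For every ball $B\subset\M$ and every Borel set $E\subset B$,
\[
\nu(2B)\le L\nu(B),\qquad \nu(E)\le L\nu(B)\big(\vol E/\vol B\big)^{1/L}.
\]
\item[(ii)] For some integer $N\ge1$, the space $V$ consists of polynomials on $D$ of degree at most $N$ and contains all those of degree at most $N/L$.
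\end{itemize}
\end{definition}

Condition (i) is the Muckenhoupt condition $A_\infty$. It holds for the uniform measure and for all Jacobi weights on the cube, ball and simplex. Condition (ii) covers total degree, tensor product and Euclidean degree spaces.

\begin{theorem}\label{thm:main}
Let $(\nu,V)$ be $L$-admissible, and let $w\equiv1$ or $w=m/K$. There are constants $C_0,C$, depending only on $D$ and $L$, with the following property. If $n\ge C_0\Lambda$, then $\hat f$ is almost surely unique and, for every $f\in L^2(\nu)$,
\[
\E\|f-\hat f\|^2\le\Big(1+\frac{C\Lambda}{n}\Big)e(f)^2+C\sigma^2\frac mn .
\]
\end{theorem}

Thus, for $0<\varepsilon\le1$, $O(m/\varepsilon)$ independent noiseless Christoffel samples give a $(1+\varepsilon)$-approximation in expectation. Without weights, $n\ge C_0m$ suffices for trigonometric polynomials and spherical harmonics under the uniform measure, and $n\ge C_0m^2$ suffices for polynomials under the uniform measure on an interval.

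Theorem \ref{thm:main} follows from two results which need neither a doubling measure nor a model for the responses. Let $\mu$ be \emph{any} Borel probability measure on $\M$, let $N\ge 1$, and let $V$ be \emph{any} $m$-dimensional subspace of $\Pi_N$. Let $w>0$ be a Borel function with
\begin{equation}\label{eq:temp}
w(x)\le L\big(1+N\dist(x,x')\big)^Lw(x'),\qquad x,x'\in\M .
\end{equation}
Let $(x_i,y_i)$ be i.i.d.\ with $x_i\sim\mu$ and $\E\,w(x_1)y_1^2<\infty$. Put
\[
\Risk(p)=\E\,w(x_1)(y_1-p(x_1))^2,\qquad \norm{p}^2=\int wp^2\,d\mu ,
\]
and let $p_*$ minimize $\Risk$ over $V$, with minimum $\Risk_*$. Then $\Risk(p)=\Risk_*+\norm{p-p_*}^2$ on $V$. The \emph{leverage} of a point $x$ is
\begin{equation}\label{eq:lev}
k(x)=\sup_{p\in V\setminus\{0\}}\frac{w(x)p(x)^2}{\sum_{i\le n}w(x_i)p(x_i)^2}.
\end{equation}
The design measure enters only through
\[
\theta=\inf_{x\in\M}\mu\big(B(x,\delta/N)\big),
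\]
where $\delta>0$ is a constant, fixed in section \ref{sec:local}, that depends only on $\M$.

\begin{theorem}\label{thm:general}
There are $C_0,C,c>0$, depending only on $\M$ and $L$, such that the following holds if $n\theta\ge C_0$. There is an event $\Omega$, determined by $x_1,\dots,x_n$, with $\Prob(\Omega^c)\le\exp(-cn\theta N^d)$. On $\Omega$ the estimator \eqref{eq:ls} is unique, and
\begin{equation}\label{eq:general}
\E\big[\one_\Omega\|\hat f-p_*\|^2\big]\le\frac{C}{n\theta}\,\Risk_*,\qquad
\E\Big[\one_\Omega\int k\,d\mu\Big]\le C\frac mn .
\end{equation}
\end{theorem}

For a general $\mu$ the event cannot be omitted, since atoms can make the fit non-unique. A mild regularity condition removes it.

\begin{theorem}\label{thm:plain}
Suppose in addition that $\mu(E)\le L(\vol E)^{1/L}$ for all Borel sets $E\subset\M$. Then, with larger $C_0$ and $C$, the estimator is almost surely unique and \eqref{eq:general} holds without the factor $\one_\Omega$.
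\end{theorem}

The next proposition shows that the order $m/n$ is optimal and that some oversampling is needed. It also shows that theorem \ref{thm:main} cannot come from a uniform lower bound on the Gram matrix.

\begin{proposition}\label{prop:opt}
Let $w\equiv1$ and $f=0$, and let the $\epsilon_i$ be standard normal and independent of the design.
\begin{itemize}
\item[(i)] If $\hat f$ is almost surely unique, then $\E\|\hat f\|^2\ge m/n$.
\end{itemize}
Now let $\nu$ be uniform on the circle and $V=\Pi_N$, so that $m=2N+1$.
\begin{itemize}
\item[(ii)] If $m\le n\le2m-1$, then $\E\|\hat f\|^2=\infty$.
\item[(iii)] If $n\ge m$ and $n/m$ stays bounded as $N\to\infty$, then the smallest eigenvalue of the normalized empirical Gram matrix tends to zero in probability.
\end{itemize}
\end{proposition}

\begin{remark}
The error bounds of \cite{CDL,CM} assume $\Lambda\le c_r\,n/\log n$. They concern a truncated or conditioned version of $\hat f$, and they contain an additive remainder of order $n^{-r}$ times the square of a bound on $f$. Theorem \ref{thm:main} removes the logarithm, the modification of the estimator and the remainder. On the other hand, those bounds hold for arbitrary spaces with explicit constants. Ours use the structure of polynomials, and our constants depend on $d$.
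\end{remark}

\subsection{Literature overview}

Random least squares for polynomial spaces was developed further in \cite{CCMNT,HD,NJZ}; see the surveys \cite{Adcock,KU}. These analyses rest on matrix concentration for the Gram matrix. Linear sample sizes were reached with dependent points, obtained by spectral sparsification or related sequential schemes \cite{CP,CD,ChD}. The closest result for polynomials is by Shimizu, Cheng, Musco and Weare \cite{SCMW}. They obtain $O(m/\varepsilon)$ samples on an interval by replacing independent sampling with pivotal sampling, which spreads the points out. Theorem \ref{thm:main} shows that independent sampling attains the same order.

In statistics, Mourtada \cite{Mourtada} bounds the risk of ordinary least squares at linear sample sizes under a small-ball condition. Polynomials do not satisfy this condition uniformly in the degree, because they can concentrate near a point. The distribution-free bounds for modified estimators in \cite{FW,MVZ} are proportional to a bound on the responses instead of the best risk. Xu and Shen \cite{XS} point out, for trigonometric polynomials, that stability with high probability does not imply a finite expected error. For Sobolev classes and local methods, Krieg and Sonnleitner \cite{KS} showed that an average size of the gaps in a design can matter more than the largest gap. Our result is of the same kind, for a global method and an individual target.

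Several tools are borrowed. Leave-one-out identities are used as in \cite{FW,Mourtada}. The discrete Remez inequality below is a form of one due to Yomdin \cite{Yomdin}, and our use of localized polynomials follows \cite{MT,Dai}. The determinant count in lemma \ref{lem:neg} is a version of the elliptical potential argument \cite{APS}. The main new step is proposition \ref{prop:insert}, which bounds the residuals near a gap by the training residuals of a sample in which that gap has been filled. It is in the spirit of local modification arguments in percolation \cite{AG}.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:local} bounds the leverage of a point in terms of the gaps around it. Theorems \ref{thm:general} and \ref{thm:plain} are proved in section \ref{sec:exp}, and theorem \ref{thm:main} and proposition \ref{prop:opt} in section \ref{sec:classical}. Section \ref{sec:concl} lists some remaining questions.

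\section{Mathematical preliminaries}\label{sec:prelim}

Unless stated otherwise, $c,C>0$ depend only on $\M$ and $L$ and may change from line to line. We use that $\vol B(x,r)\asymp r^d$ for $0<r\le\operatorname{diam}\M$. The exponential map $\exp_x:\R^d\to\M$ is $1$-Lipschitz, and its inverse on $B(x,1)$ is $2$-Lipschitz.

\begin{lemma}\label{lem:taylor}
Every $q\in\Pi_N$ is Lipschitz with constant $N\norm q_\infty$. If $T$ is the Taylor polynomial of degree $j$ of $q\circ\exp_x$ at the origin, then
\[
|q(\exp_xu)-T(u)|\le\norm q_\infty\Big(\frac{eN|u|}{j+1}\Big)^{j+1}.
\]
\end{lemma}

\begin{proof}
Along a unit speed geodesic, $q$ is an exponential sum with frequencies in $[-N,N]$. By Bernstein's inequality, its derivative of order $i$ is bounded by $N^i\norm q_\infty$. Apply Taylor's formula along rays.
\end{proof}

\begin{lemma}\label{lem:needle}
For every even $s\ge2$, real $N>0$ and $x\in\M$, there is a polynomial $J$ of degree at most $N$ with $J(x)=1$ and
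\[
0\le J(x')\le\min\big\{1,\;C_s(1+N\dist(x,x'))^{-s}\big\},\qquad x'\in\M .
\]
\end{lemma}

\begin{proof}
Define $\phi\in[0,\pi]$ by $\cos\phi=\langle x,x'\rangle/|x|^2$, so that $\phi\asymp\dist(x,x')$. With $j=\lfloor N/s\rfloor$, take
\[
J(x')=\Big(\frac{\sin((j+\frac12)\phi)}{(2j+1)\sin(\phi/2)}\Big)^s .
\]
This is a polynomial of degree $js$ in $\cos\phi$, and $2j+1\ge N/s$.
\end{proof}

We need two published results. Below, $|\cdot|$ also denotes Lebesgue measure, and $B_R$ is the ball of radius $R$ about the origin of $\R^d$.

\begin{theorem}[Brudnyi and Ganzburg \cite{BG}]\label{thm:remez}
Let $\mathcal C\subset\R^d$ be a convex body and let $E\subset\mathcal C$ have positive measure. Every polynomial $P$ of degree at most $j$ satisfies $\sup_{\mathcal C}|P|\le(4d|\mathcal C|/|E|)^j\sup_E|P|$.
\end{theorem}

\begin{theorem}[Wongkew \cite{Wongkew}]\label{thm:wongkew}
Let $H\ne0$ be a real polynomial of degree at most $j$ on $\R^d$. The $\varrho$-neighbourhood of $\{H=0\}\cap B_R$ has measure at most $C_d\sum_{i=1}^d(j\varrho)^iR^{d-i}$.
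\end{theorem}

\begin{lemma}\label{lem:discrete}
For every $a\in(0,1)$ there are $\eta\in(0,1)$ and $C_1\ge1$, depending only on $a$ and $d$, with the following property. Suppose that the $\varrho$-neighbourhood of a set $U\subset B_R$ has measure at least $a|B_R|$, and that $1\le j\le\eta R/\varrho$. Then every real polynomial $P$ of degree at most $j$ satisfies
\[
\sup_{B_R}|P|\le C_1^{\,j}\sup_U|P| .
\]
\end{lemma}

\begin{proof}
Let $\tau>\sup_U|P|$. The $\varrho$-neighbourhood of $U$ lies in $B_{2R}$. Each of its points either satisfies $|P|\le\tau$ or is within $\varrho$ of $\{P^2=\tau^2\}\cap B_{2R}$. By theorem \ref{thm:wongkew}, the points of the second kind have measure at most $C_dj\varrho R^{d-1}$, which is at most $a|B_R|/2$ for small $\eta$. Now apply theorem \ref{thm:remez} to $\{|P|\le\tau\}\cap B_{2R}$ and let $\tau$ decrease to $\sup_U|P|$.
\end{proof}

Finally we record the algebra of least squares. Fix a basis $\varphi_1,\dots,\varphi_m$ of $V$ and put $\mathbf a(x)=\sqrt{w(x)}\,(\varphi_j(x))_{j\le m}$. For a finite list $Z$ of observations $z=(x,y)$, let $\hat f_Z$ be a least squares fit and define
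\[
S_Z=\sum_{z\in Z}\mathbf a(x)\mathbf a(x)^\top,\qquad
k_Z(x)=\mathbf a(x)^\top S_Z^{+}\mathbf a(x),\qquad
r_Z(z)=\sqrt{w(x)}\,\big(y-\hat f_Z(x)\big),
\]
where $S_Z^+$ is the pseudoinverse. If $S_Z$ is invertible, $k_Z$ is the leverage \eqref{eq:lev}. The residuals at the points of $Z$ never depend on the choice of the fit.

Write $Z_n=(z_1,\dots,z_n)$ for the random sample. Comparing the fit with $p_*$, and taking a trace, gives for every $n$
\begin{equation}\label{eq:train}
\E\sum_{i=1}^nr_{Z_n}(z_i)^2\le n\Risk_*,\qquad\sum_{i=1}^nk_{Z_n}(x_i)\le m .
\end{equation}

\begin{lemma}\label{lem:update}
Suppose that $S_Z$ is invertible, and let $Z'=Z\cup Y$.
\begin{itemize}
\item[(i)] If $Y=\{z\}$, then $r_Z(z)=(1+k_Z(x))\,r_{Z'}(z)$ and $k_Z(x)=(1+k_Z(x))\,k_{Z'}(x)$.
\item[(ii)] Let $\psi_Z(z)$ denote either $r_Z(z)^2$ or $k_Z(x)$. For every sublist $I\subset Z$,
\[
\sum_{z\in I}\psi_Z(z)\le2\Big(1+\sum_{z\in Y}k_Z(x)\Big)\sum_{z\in I\cup Y}\psi_{Z'}(z).
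\]
\end{itemize}
\end{lemma}

\begin{proof}
Subtracting the two normal equations gives
\[
r_Z(z)-r_{Z'}(z)=\mathbf a(x)^\top S_Z^{-1}v,\qquad v=\sum_{z'\in Y}\mathbf a(x')\,r_{Z'}(z').
\]
This proves the first identity in (i). The second is the Sherman--Morrison formula.

Put $\beta=\sum_{z\in Y}k_Z(x)$. By the Cauchy--Schwarz inequality,
\[
\sum_{z\in Z}\big(r_Z(z)-r_{Z'}(z)\big)^2=v^\top S_Z^{-1}v\le\beta\sum_{z\in Y}r_{Z'}(z)^2 ,
\]
which gives (ii) for the residuals. For the leverages, $\mathbf a(x)\mathbf a(x)^\top\preceq k_Z(x)S_Z$ implies $S_{Z'}\preceq(1+\beta)S_Z$, and hence $k_Z\le(1+\beta)k_{Z'}$.
\end{proof}

\section{Local stability}\label{sec:local}

Let $h=2\delta/N$, where $\delta\le1/4$ will be fixed shortly. Choose a maximal $h$-separated subset of $\M$ and partition $\M$ into its Voronoi \emph{cells}. A cell with centre $\zeta$ contains $B(\zeta,h/2)$ and lies in $B(\zeta,h)$. In particular, each cell has $\mu$-measure at least $\theta$.

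Put $\ell_*=\lfloor1/h\rfloor-1$. For a centre $\zeta$ and an integer $1\le\ell\le\ell_*$, the \emph{block} $Q=Q(\zeta,\ell)$ consists of the cells whose centres are within distance $\ell h$ of $\zeta$. We write $\zeta_Q=\zeta$, and $|Q|$ for the number of cells in $Q$. Comparing volumes gives
\[
c_0\ell^d\le|Q|\le C\ell^d ,
\]
with constants that depend only on $\M$ and not on $\delta$.

Fix an integer $\kappa\ge1$ and a list of observations $Z$. A cell is \emph{poor} if it contains at most $\kappa$ points of $Z$. A block is \emph{bad} if at least half of its cells are poor. We call $Z$ \emph{regular} if no block with $\ell=\ell_*$ is bad. Adding points preserves regularity. The gaps as seen from a point $x$ are measured by
\[
A_Z(x)=\max\Big\{0,\ \max_{Q\text{ bad}}\big[\,|Q|-\log(1+\dist(x,\zeta_Q)/h)\,\big]\Big\}.
\]
The triangle inequality gives
\begin{equation}\label{eq:Alip}
A_Z(x')\le A_Z(x)+\log\big(1+\dist(x,x')/h\big).
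\end{equation}

\begin{proposition}\label{prop:lev}
There is $\delta>0$, depending only on $\M$, with the following property. Let $Z$ be regular, and let $Z^-$ be $Z$ itself or $Z$ with one observation deleted. Then $S_{Z^-}$ is invertible and
\[
k_{Z^-}(x)\le\frac C\kappa\,e^{CA_Z(x)},\qquad x\in\M .
\]
\end{proposition}

\begin{proof}
We first fix the constants. Let $Q=Q(\zeta,\ell)$ be a block that is not bad, and put $R=(\ell+1)h\le1$. Choose one point in each cell of $Q$ that is not poor, and let $U\subset B_R$ be the image of these points under $\exp_\zeta^{-1}$. The image of a cell has diameter at most $4h$ and measure at least $ch^d$. Hence the $4h$-neighbourhood of $U$ has measure at least $a|B_R|$, where $a$ depends only on $\M$.

Take $\eta$ and $C_1$ from lemma \ref{lem:discrete}, and put $\ell_0=\lceil4/\eta\rceil$. Fix $\delta$ so small that $32e\delta C_1/\eta\le1/4$ and that $\ell_*\ge\ell_0$ for all $N\ge1$.

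Now let $p\in\Pi_N$ satisfy $\sum_{z'\in Z^-}w(x')p(x')^2\le1$, and fix $x\in\M$. Let $J\in\Pi_N$ be the polynomial of lemma \ref{lem:needle} centred at $x$, with $s$ to be chosen. Put $q=pJ\in\Pi_{2N}$ and $M=\norm q_\infty$. Let $\zeta$ be the centre of a cell in which $|q|$ attains its maximum, and put $\rho=\dist(x,\zeta)/h$.

Let $\ell_1$ be the least integer with $\ell_1\ge\ell_0$ and $c_0\ell_1^d>A_Z(x)+\log(1+\rho)$, and put $\ell=\min\{\ell_1,\ell_*\}$. The block $Q=Q(\zeta,\ell)$ is not bad. This follows from regularity if $\ell=\ell_*$, and from the definition of $A_Z(x)$ otherwise. Moreover,
\begin{equation}\label{eq:ell}
\ell\le C\big(1+A_Z(x)+\log(1+\rho)\big).
\end{equation}
Every cell of $Q$ that is not poor contains at least $\kappa$ points of $Z^-$, so it contains a point $x'$ with $w(x')p(x')^2\le1/\kappa$. Choose one such point in each of these cells, and call the resulting set $X$.

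Let $j=\lfloor\eta\ell/4\rfloor\ge1$, and let $T$ be the Taylor polynomial of degree $j$ of $q\circ\exp_\zeta$. We have $2NR\le8\delta\ell$ and $j+1\ge\eta\ell/4$. By lemma \ref{lem:taylor}, the Taylor remainder on $B_R$ is at most $M(32e\delta/\eta)^{j+1}$. Applying lemma \ref{lem:discrete} to $T$ with $\varrho=4h$ gives
\[
M\le C_1^{\,j}\max_X|q|+2C_1^{\,j}(32e\delta/\eta)^{j+1}M\le C_1^{\,j}\max_X|q|+\tfrac12M .
\]
Since $|p(x)|\le M$, condition \eqref{eq:temp} and the decay of $J$ yield
\[
\sqrt{w(x)}\,|p(x)|\le\frac{C_s\,C_1^{\,j}}{\sqrt\kappa}\max_{x'\in X}\big(1+N\dist(x,x')\big)^{-s'},\qquad s'=s-L/2>0 .
\]
For $x'\in X$ we have $1+\rho\le C(2+\ell)(1+N\dist(x,x'))$. Also $(2+\ell)^{s'}\le C_se^{\ell}$. By \eqref{eq:ell}, there is therefore a constant $C_2$, \emph{independent of $s$}, such that
\[
\sqrt{w(x)}\,|p(x)|\le\frac{C_s}{\sqrt\kappa}\,e^{C_2A_Z(x)}(1+\rho)^{C_2-s'} .
\]
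Choose $s$ with $s'\ge C_2$. By homogeneity, the resulting bound shows that a polynomial vanishing on $Z^-$ is zero, and it gives the asserted estimate.
\end{proof}

From now on $\delta$ is fixed, so the number of cells is comparable to $N^d$. In particular,
\begin{equation}\label{eq:theta}
\theta\le CN^{-d}.
\end{equation}

\begin{lemma}\label{lem:regular}
If $n\theta\ge\max\{2\kappa,C\}$, then $Z_n$ is regular with probability at least $1-\exp(-cn\theta N^d)$.
\end{lemma}

\begin{proof}
The number of sample points in $s$ given cells is binomial with mean at least $sn\theta\ge2s\kappa$. By Chernoff's bound, these cells are all poor with probability at most $e^{-sn\theta/8}$. A block with $t$ cells is therefore bad with probability at most $2^te^{-tn\theta/16}$. There are at most $CN^d$ blocks with $\ell=\ell_*$, and each has $t\ge cN^d$. A union bound completes the proof.
\end{proof}

\section{Expected reconstruction error}\label{sec:exp}

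By lemma \ref{lem:update}(i), the residual at a new point is a training residual multiplied by one plus a leverage. The difficulty is that these two factors are dependent, and that only a second moment of the residuals is available. The next proposition handles this dependence.

\begin{proposition}\label{prop:insert}
Let either $\psi_Z(z)=r_Z(z)^2$ and $T_n=n\Risk_*$, or $\psi_Z(z)=k_Z(x)$ and $T_n=m$. For every $\lambda\ge0$ there is $C_0=C_0(\M,L,\lambda)$ such that, if $n\theta\ge C_0\kappa$, then $Z=Z_n$ satisfies
\[
\E\Big[\one_{\{Z\text{ regular}\}}\sum_{i=1}^ne^{\lambda A_Z(x_i)}\psi_Z(z_i)\Big]\le2T_n .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:train}, the indices with $A_Z(x_i)=0$ contribute at most $T_n$. We charge each remaining index to a bad block that attains the maximum in $A_Z(x_i)$.

Fix a block $Q=Q(\zeta,\ell)$ and put $t=|Q|$, so that $\ell\le Ct$. Let $\mathcal E_Q$ be the event that $Z$ is regular and that some index is charged to $Q$. If $i$ is charged to $Q$, then $A_Z(x_i)\le t$ and $\dist(x_i,\zeta)\le he^t$. Thus the ball
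\[
W_Q=B\big(\zeta,\,h(e^t+\ell+1)\big)
\]
contains every point charged to $Q$, as well as every cell of $Q$. For a list $Z'$, define the symmetric function
\[
F_Q(Z')=\sum_{z\in Z':\ x\in W_Q}\psi_{Z'}(z).
\]
It suffices to prove that
\begin{equation}\label{eq:goal}
\sum_Qe^{\lambda|Q|}\,\E\big[\one_{\mathcal E_Q}F_Q(Z)\big]\le T_n .
\end{equation}

We first fill the gap. On $\mathcal E_Q$, inequality \eqref{eq:Alip} shows that $A_Z\le Ct$ on all cells of $Q$. By proposition \ref{prop:lev}, $k_Z\le e^{Ct}$ on these cells. Let $Y$ be any list of at most $t$ observations located in cells of $Q$. Lemma \ref{lem:update}(ii) then gives
\begin{equation}\label{eq:fill}
F_Q(Z)\le e^{Ct}F_Q(Z\cup Y)\qquad\text{on }\mathcal E_Q .
\end{equation}

Next we average over $Y$. Fix distinct cells $\Delta_1,\dots,\Delta_s$ of $Q$, where $t/2\le s\le t$. Let $\mathcal P$ be the event that they are all poor for $Z$. Extend the i.i.d.\ sample to $Z_{n+s}$, and apply \eqref{eq:fill} with $Y=(z_{n+1},\dots,z_{n+s})$ on the event
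\[
\mathcal I=\{x_{n+j}\in\Delta_j\ \text{ for } j=1,\dots,s\}.
\]
This event is independent of $Z$ and has probability at least $\theta^s$. Therefore
\[
\E\big[\one_{\mathcal E_Q\cap\mathcal P}F_Q(Z)\big]\le e^{Ct}\theta^{-s}\,\E\big[\one_{\mathcal P\cap\mathcal I}F_Q(Z_{n+s})\big].
\]
Condition on the unordered sample $Z_{n+s}$. This determines $F_Q(Z_{n+s})$ and the numbers $n_j$ of its points in $\Delta_j$. The event $\mathcal P\cap\mathcal I$ requires $n_j\le\kappa+1$ for every $j$. By exchangeability, the conditional probability of $\mathcal I$ is
\[
\frac{n_1\cdots n_s}{(n+1)\cdots(n+s)} .
\]
Since $(\kappa+1)/(n\theta)\le2/C_0$, we obtain
\begin{equation}\label{eq:gain}
\E\big[\one_{\mathcal E_Q\cap\mathcal P}F_Q(Z)\big]\le e^{Ct}\,(2/C_0)^s\,\E F_Q(Z_{n+s}).
\end{equation}

Finally we sum over blocks. On $\mathcal E_Q$ the block $Q$ is bad, so $\mathcal P$ occurs for at least one of the at most $2^t$ admissible sets of cells. The centres are $h$-separated and $\ell\le Ct$, so a given point lies in $W_Q$ for at most $e^{Ct}$ blocks with $|Q|=t$. Applying \eqref{eq:train} to the sample of size $n+s$ gives
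\[
\sum_{|Q|=t}\E F_Q(Z_{n+s})\le e^{Ct}T_{n+s}\le e^{Ct}(1+s)T_n .
\]
Together with \eqref{eq:gain}, this bounds the left side of \eqref{eq:goal} by
\[
T_n\sum_{t\ge1}\ \sum_{t/2\le s\le t}e^{(\lambda+C)t}\,(2/C_0)^s .
\]
Here $C$ does not depend on $C_0$, so the double sum is at most one when $C_0$ is large.
\end{proof}

\noindent{\bf Proof of theorem \ref{thm:general}.}
Take $C_0$ large and put $\kappa=\lfloor n\theta/C_0\rfloor\ge n\theta/(2C_0)$. Let $\Omega$ be the event that $Z_n$ is regular. Lemma \ref{lem:regular} bounds $\Prob(\Omega^c)$, and proposition \ref{prop:lev} gives uniqueness on $\Omega$.

Let $Z=Z_{n+1}$ and $\xi=k_{Z_n}(x_{n+1})$. On $\Omega$ the list $Z$ is regular, and $Z_n$ is obtained from it by one deletion. Proposition \ref{prop:lev} therefore gives
\[
(1+\xi)^2\le1+\frac C\kappa\,e^{\lambda A_Z(x_{n+1})}\qquad\text{on }\Omega,
\]
with $\lambda$ depending only on $\M$ and $L$. We now use lemma \ref{lem:update}(i), exchangeability, \eqref{eq:train} and proposition \ref{prop:insert} for the sample size $n+1$:
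\begin{align*}
\E\big[\one_\Omega\Risk(\hat f)\big]
&=\E\big[\one_\Omega(1+\xi)^2r_Z(z_{n+1})^2\big]\\
&\le\E\,r_Z(z_{n+1})^2+\frac C\kappa\,\E\Big[\one_{\{Z\text{ regular}\}}e^{\lambda A_Z(x_{n+1})}r_Z(z_{n+1})^2\Big]
\le\Big(1+\frac{2C}\kappa\Big)\Risk_* .
\end{align*}
Subtracting $\Risk_*\Prob(\Omega)$ gives
\[
\E\big[\one_\Omega\|\hat f-p_*\|^2\big]\le\Big(\frac{2C}{\kappa}+\Prob(\Omega^c)\Big)\Risk_*\le\frac{C'}{n\theta}\Risk_* .
\]
The same argument with the leverages in place of the residuals gives
\[
\E\Big[\one_\Omega\int k\,d\mu\Big]=\E[\one_\Omega\xi]=\E\big[\one_\Omega(1+\xi)k_Z(x_{n+1})\big]\le\frac{Cm}{n+1}.
\]
This proves both estimates.\hfill$\square$

\medskip
On $\Omega^c$ a crude bound is enough, provided that it is integrable. Define
\[
\Gamma(Z)=\sup_{p\in\Pi_N\setminus\{0\}}\frac{\norm p_\infty^2}{\sum_{z\in Z}p(x)^2}.
\]

\begin{lemma}\label{lem:neg}
Suppose that $\mu(E)\le L(\vol E)^{1/L}$ for all Borel sets $E$. If $n\ge CN^d$, then
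\[
\big(\E\,\Gamma(Z_n)^2\big)^{1/2}\le e^{CN}/n .
\]
\end{lemma}

\begin{proof}
We first show that for every nonzero $p\in\Pi_N$ and every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:smallball}
\mu\{|p|\le\varepsilon\norm p_\infty\}\le C\varepsilon^{c/N}.
\end{equation}
Let $|p|$ attain its maximum at $x$. Split each factor of $\M$ into two closed hemispheres whose common equator contains the corresponding component of $x$. Then $\M$ is covered by at most $2^d$ products of hemispheres, each containing $x$.

Stereographic projection parametrizes such a product by a product $\mathcal C$ of closed unit balls, with bounded Jacobian. In these coordinates $p=P(u)\prod_i(1+|u_i|^2)^{-N}$, where $P$ has degree at most $2Nd$. We have $\sup_{\mathcal C}|P|\ge\norm p_\infty$ and $|P|\le2^{Nd}|p|$ on $\mathcal C$. Theorem \ref{thm:remez} now bounds the volume of the set in \eqref{eq:smallball} by $C\varepsilon^{1/(2Nd)}$, and \eqref{eq:smallball} follows.

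Let $m_0=\dim\Pi_N\le CN^d$, and let $\Phi(x)\in\R^{m_0}$ list an $L^2(\vol)$-orthonormal basis of $\Pi_N$. Rotation invariance gives $|\Phi(x)|^2=m_0$. Put $H_j=\sum_{i\le j}\Phi(x_i)\Phi(x_i)^\top$, so that $\Gamma(Z_j)\le m_0/\lambda_{\min}(H_j)$.

Take $n_0=\lceil C_3N^d\rceil\ge8m_0$, with $C_3$ to be chosen, and let $0<\tau\le1/(2n_0)$. Since $\tr H_{n_0}=n_0m_0$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:det}
\prod_{j=1}^{n_0}\Big(1+\Phi(x_j)^\top(H_{j-1}+\tau I)^{-1}\Phi(x_j)\Big)
=\frac{\det(H_{n_0}+\tau I)}{\tau^{m_0}}\le\tau^{-2m_0}.
\end{equation}
Let $p_j$ be the polynomial given by a unit eigenvector for the smallest eigenvalue of $H_{j-1}$, chosen measurably in $x_1,\dots,x_{j-1}$. Call step $j$ a failure if $p_j(x_j)^2<2\sqrt\tau$. Since $\norm{p_j}_\infty\ge1$, inequality \eqref{eq:smallball} bounds the probability of a failure, given the past, by $C\tau^{c/N}$.

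Suppose that $\lambda_{\min}(H_{n_0})\le\tau$. Then $\lambda_{\min}(H_{j-1})\le\tau$ for every $j\le n_0$. Each step that is not a failure thus contributes a factor of at least $p_j(x_j)^2/(2\tau)\ge\tau^{-1/2}$ to \eqref{eq:det}. There can be at most $4m_0\le n_0/2$ such steps. Hence
\[
\Prob\big(\lambda_{\min}(H_{n_0})\le\tau\big)\le2^{n_0}\big(C\tau^{c/N}\big)^{n_0/2}.
\]
Choose $C_3$ so that $cn_0/(4N)\ge3$. Then there is $C_4$ such that, for $\tau\le e^{-C_4N}$, we have $\tau\le 1/(2n_0)$ and the right side is at most $\tau^3$. It follows that $\E\,\Gamma(Z_{n_0})^2\le e^{CN}$.

For $n\ge n_0$, form $g=\lfloor n/n_0\rfloor$ disjoint groups of size $n_0$, and let $\Gamma_1,\dots,\Gamma_g$ be their values of $\Gamma$. Then
\[
\Gamma(Z_n)\le\Big(\sum_i\Gamma_i^{-1}\Big)^{-1}\le g^{-2}\sum_i\Gamma_i .
\]
Minkowski's inequality completes the proof.
\end{proof}

\noindent{\bf Proof of theorem \ref{thm:plain}.}
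By \eqref{eq:theta} we have $n\ge cC_0N^d$. For large $C_0$, lemma \ref{lem:neg} therefore applies to $Z_n$ and to $Z_{n-1}$, and it gives almost sure uniqueness.

Subtracting $p_*(x_i)$ from $y_i$, we may assume that $p_*=0$. Then $\E\,w(x_i)y_i^2=\Risk_*$. By \eqref{eq:temp} we have $\sup w/\inf w\le e^{CN}$. The fit is an orthogonal projection for the empirical inner product, so
\[
\|\hat f\|^2\le e^{CN}\,\Gamma(Z_n)\sum_{i=1}^nw(x_i)y_i^2 .
\]
Deleting $z_i$ can only increase $\Gamma$, and it preserves the failure of regularity. The remaining sample is independent of $z_i$. The Cauchy--Schwarz inequality and lemmas \ref{lem:regular} and \ref{lem:neg} give
\begin{align*}
\E\big[\one_{\Omega^c}\|\hat f\|^2\big]
&\le e^{CN}n\,\Risk_*\,\E\big[\one_{\{Z_{n-1}\text{ not regular}\}}\Gamma(Z_{n-1})\big]\\
&\le\Risk_*\exp\big(CN-cn\theta N^d\big).
\end{align*}
For large $C_0$ this is at most $\Risk_*/(n\theta)$. Similarly, $k\le e^{CN}\Gamma(Z_n)$ gives $\E[\one_{\Omega^c}\int k\,d\mu]\le1/n$. Adding these bounds to \eqref{eq:general} proves the theorem.\hfill$\square$

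\section{Classical domains and optimality}\label{sec:classical}

Let $(\nu,V)$ be $L$-admissible, and lift it to $\M$. Then $V\subset\Pi_{2N}$. Moreover, $V$ contains every $G$-invariant polynomial on $\M$ of degree at most $N/L$. Indeed, such a polynomial can be taken even in the reflected coordinates, and so it is a polynomial on $D$ of no larger degree.

Write $v(x)=\nu(B(x,1/N))$. The doubling property gives
\begin{equation}\label{eq:doubling}
v(x)\le C\big(1+N\dist(x,x')\big)^Cv(x').
\end{equation}
The following estimate is standard, compare \cite{MT,Dai}. We include its short proof.

\begin{lemma}\label{lem:christoffel}
We have $K(x)\asymp1/v(x)$, with constants depending only on $D$ and $L$.
\end{lemma}

\begin{proof}
Take $J$ from lemma \ref{lem:needle}, centred at $x$, with degree at most $N/L$ and $s$ large. Summing over dyadic annuli gives $\norm J^2\le Cv(x)$. The polynomial $p=\sum_{g\in G}J\circ g$ belongs to $V$ and satisfies $p(x)\ge1$ and $\norm p\le|G|\norm J$. Hence $K(x)\ge c/v(x)$.

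Conversely, let $p\in V$, and let $q=pJ\in\Pi_{3N}$ attain its maximum modulus $M\ge|p(x)|$ at $x'$. By lemma \ref{lem:taylor}, $|q|\ge M/2$ on $B(x',1/(6N))$. The decay of $J$, the doubling property and \eqref{eq:doubling} give, for large $s$,
\[
\norm p^2\ge cM^2\big(1+N\dist(x,x')\big)^{2s}v(x')\ge c\,p(x)^2v(x).\qedhere
\]
\end{proof}

\noindent{\bf Proof of theorem \ref{thm:main}.}
We apply theorem \ref{thm:plain} on $\M$, with degree $2N$ and a larger value of $L$. In both cases $w\mu=\nu$, so $p_*$ is the orthogonal projection of $f$ onto $V$, and
\[
\|f-\hat f\|^2=e(f)^2+\|\hat f-p_*\|^2 .
\]

First let $w\equiv1$. Lemma \ref{lem:christoffel} and the doubling property give $\theta\ge c\inf v\ge c/\Lambda$. The regularity condition on $\mu=\nu$ follows from definition \ref{def:adm}(i) with $B=\M$. The estimator is the sum of the fit to the noiseless values and the fit to the noise. For the first we have $\Risk_*=e(f)^2$. Given the design, the second has mean zero and expected squared norm at most $\sigma^2\int k\,d\nu$. The two estimates of theorem \ref{thm:plain} now give the claim.

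Next let $w=m/K$. By lemma \ref{lem:christoffel} we have $w\asymp mv$, so \eqref{eq:temp} follows from \eqref{eq:doubling}. Also $d\mu\asymp d\nu/(mv)$, which gives $\theta\ge c/m$.

To check the regularity of $\mu$, cover $\M$ by $M\asymp N^d$ balls $B_j$ of radius $1/N$ with bounded overlap. Each has $\mu(B_j)\ge c/m$, so $M\le Cm$. Definition \ref{def:adm}(i) and concavity give
\[
\mu(E)\le\frac Cm\sum_{j=1}^M\big(N^d\vol(E\cap B_j)\big)^{1/L}\le C(\vol E)^{1/L}.
\]
Finally $\Risk_*\le e(f)^2+\sigma^2$ and $\Lambda=m$, so the first estimate of theorem \ref{thm:plain} gives the claim.\hfill$\square$

\medskip
\noindent{\bf Proof of proposition \ref{prop:opt}.}
Use an orthonormal basis of $V$ and write $S=S_{Z_n}$. Then $\E\|\hat f\|^2=\E\tr S^{-1}$ and $\E S=nI$, so (i) follows from Jensen's inequality.

For (ii), all sample points lie within $\varepsilon$ of $x_1$ with probability $(\varepsilon/\pi)^{n-1}$. On this event the polynomial $p=(1-\cos(\,\cdot-x_1))^N$ satisfies $\sum_ip(x_i)^2\le n\varepsilon^{4N}$, and its norm depends only on $N$. Hence $\Prob(\tr S^{-1}\ge t)\ge c_{N,n}\,t^{-(n-1)/(4N)}$ for large $t$. This tail is not integrable when $n-1\le4N=2m-2$.

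For (iii), with probability tending to one, the largest gap in the sample has length at least $c(\log N)/N$, and no arc of length $1/N$ contains more than $\log N$ points. These are the standard estimates for the maximal spacing and for binomial tails. Take $J$ from lemma \ref{lem:needle} with $s=2$, centred at the midpoint of the largest gap. Then
\[
\sum_iJ(x_i)^2\le C\log N\sum_{j\ge c\log N}j^{-4}\le\frac{C}{(\log N)^{2}},
\]
while $\norm J^2\ge c/N$ by lemma \ref{lem:taylor}. Thus $\lambda_{\min}(S/n)\le C(\log N)^{-2}$.\hfill$\square$

\section{Conclusions}\label{sec:concl}

For polynomials in a fixed number of variables, ordinary and Christoffel-weighted least squares are near-optimal in expectation once the number of independent samples exceeds a constant multiple of $\Lambda$. Gaps in the design spoil the smallest eigenvalue of the Gram matrix. Their cost in the expected error, however, is exponential in their size at a fixed rate, and a constant oversampling factor makes them rare enough to absorb it.

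We have not determined the best constant $C_0$. On the circle it is at least $2$, and we do not know whether every constant larger than $1$ suffices for large degrees when $d\ge2$. Our constants also depend on $d$, so spaces such as hyperbolic crosses, and polynomials in a growing number of variables, require further ideas.

\end{document}
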